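\documentclass[12pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=1.8cm,right=1.8cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A lower bound on the deficiency of\\ maximal partial ovoids of $Q(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\maketitle

\begin{abstract}
A partial ovoid of the parabolic quadric $Q(4,q)$ is a set of pairwise non-collinear points. It has $q^2+1-\delta$ points for some $\delta\geq 0$, called its deficiency. For $q$ even, the smallest positive deficiency of a maximal partial ovoid is $q$. For $q$ odd, even the case $\delta=2$ has been open. This case asks for the subsets of $\SL(2,q)$ which are sharply transitive on the non-zero vectors.

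Examples with $\delta=2$ are known for $q=3,5,7,11$. In 2008 De Beule and G\'acs proved that there are none when $q$ is odd and not a prime, which left the primes $q\geq 13$.

We study the problem through point sets with constant intersection numbers modulo $p$ and the associated polynomial identities, as Csajb\'ok, Longobardi, Marino and Trombetti do for dual geometric codes. We prove that the four known values of $q$ are the only odd ones. We also show that a maximal partial ovoid which is not an ovoid has $\delta>q/2-O(q^{2/3})$ when $q$ is prime, which is sharp up to a factor $2+o(1)$, and $\delta\geq\sqrt q+1$ when $q$ is odd and not a prime.
\end{abstract}

\section{Introduction}
\label{intro}

Let $Q(4,q)$ be the parabolic quadric of $\PG(4,q)$, where $q=p^h$ and $p$ is prime. It has $(q+1)(q^2+1)$ points and as many lines, and each point is on $q+1$ lines. A \textit{partial ovoid} is a set $\cO$ of points of $Q(4,q)$ meeting each of its lines at most once. Its \textit{deficiency} is
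\[\delta=q^2+1-|\cO|\geq 0,\]
and $\cO$ is an \textit{ovoid} if $\delta=0$. A partial ovoid is \textit{maximal} if no larger one contains it. The problem considered here is to find how small the deficiency of a maximal partial ovoid can be, if it is not zero. Dually, this is the same problem for partial spreads of the symplectic quadrangle $W(3,q)$.

For $q$ even the answer is $q$, see Brown, De Beule and Storme \cite{BDS}. From now on \textbf{$q$ is odd}. The value $\delta=1$ does not occur \cite[2.7.1]{PT}. The value $\delta=2$ occurs for $q\in\{3,5,7,11\}$, and it occurs exactly when $\SL(2,q)$ has a subset which is sharply transitive on $\F_q^2\setminus\{0\}$; see De Winter and Thas \cite{DWT} and Coolsaet, De Beule and Siciliano \cite{CDS}. De Beule and G\'acs \cite{DBG} excluded $\delta=2$ for $h>1$, and other proofs were given in \cite{DB,DST}. For $h=1$, De Beule \cite{DB} obtained congruences for the hyperplane intersections of an example. Whether examples exist for primes $p\geq 13$ was left open in these papers.

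Larger deficiencies are related to blocking sets. Let $q+\varepsilon_q$ be the smallest size of a point set of $\PG(2,q)$ which meets every line and contains no line. The projective triangle shows that $\varepsilon_q\leq (q+3)/2$. For $h>1$, the graph of the trace map onto $\F_p$, together with its directions, shows that
\begin{equation}\label{trace}
\varepsilon_q\leq q/p+1 .
\end{equation}
The following lower bounds are due to Bruen \cite{Bruen70}, to Blokhuis \cite{Blokhuis}, and to Blokhuis, Storme and Sz\H{o}nyi \cite{BSS}, respectively.

\begin{result}\label{blocking}
For all $q$ we have $\varepsilon_q\geq\sqrt q+1$. If $q=p$, then $\varepsilon_p=(p+3)/2$. If $h$ is odd and $p>3$, then $\varepsilon_q\geq q^{2/3}+1$.
\end{result}

Govaerts, Storme and Van Maldeghem \cite{GSVM} proved that the deficiency of a maximal partial ovoid is even whenever it is less than $\varepsilon_q$. To our knowledge, no lower bound tending to infinity with $q$ was known in odd characteristic. Our first result settles the case $\delta=2$.

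\begin{theorem}\label{main1}
Let $q$ be odd. The quadric $Q(4,q)$ has a maximal partial ovoid of size $q^2-1$ if and only if $q\in\{3,5,7,11\}$. These are also the only odd $q$ for which $\SL(2,q)$ has a subset acting sharply transitively on the non-zero vectors of $\F_q^2$.
\end{theorem}

Our second result shows that the gap below the size of an ovoid grows with $q$.

\begin{theorem}\label{main2}
Let $\cO$ be a maximal partial ovoid of $Q(4,q)$, $q=p^h$ odd, with deficiency $\delta>0$.
\begin{enumerate}[\rm(1)]
\item If $h=1$, then $\delta>\frac{p+1}{2}-\sqrt[3]{3p^2}$.
\item If $h>1$, then $\delta\geq\varepsilon_q$. In particular, $\delta\geq\sqrt q+1$.
\end{enumerate}
\end{theorem}

There are always examples with $\delta=q-1$. Hence part (1) determines the order of magnitude of the gap over prime fields. We do not determine its exact value, and we do not know whether it is linear in $q$ when $h>1$.

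The use of intersection numbers modulo $p$ is shared with the work of Csajb\'ok, Longobardi, Marino and Trombetti \cite{CLMT} on multisets meeting every line in $0 \bmod p$ points, which builds on Ball \textit{et al.} \cite{5nomi}. There, congruences for intersection numbers become an identity for the logarithmic derivative of a R\'edei polynomial. The identity is exploited by differentiation, under which $p$-th powers behave as constants, and by a comparison of degrees. A partial ovoid does not have constant intersection numbers modulo $p$. However, if $\delta$ is small, then it acquires them once $\delta$ points outside $\PG(4,q)$ are added, and this yields a polynomial identity for the enlarged set. For ovoids, congruences of this kind go back to Ball \cite{Ball}.

In Section \ref{sec:sums} we construct the enlarged set and prove the polynomial identity. Section \ref{sec:examples} recalls the examples. In Section \ref{sec:bound} we prove Theorem \ref{main2}, and we conclude with the case $\delta=2$.

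\section{On the power sums of a large partial ovoid}
\label{sec:sums}

Let $Q(4,q)$ be defined by
\[Q(x)=x_0^2+x_1x_2+x_3x_4,\]
and let $\ip{\cdot}{\cdot}$ be the symmetric bilinear form with $\ip{x}{x}=Q(x)$. Two distinct points of $Q(4,q)$ are collinear on the quadric if and only if they are orthogonal. On $\F_q^6=\F_q^5\oplus\F_q$ put
\[(x,t)\cdot(y,s)=\ip{x}{y}-ts .\]
The quadric $\cK\colon Q(x)=t^2$ is hyperbolic, and $Q(4,q)$ is its section by the hyperplane $t=0$. We identify $\cK$ with the Klein quadric. Thus its points are the lines $u\wedge v$ of $\PG(3,q)$, and two lines have a common point if and only if they are orthogonal. A partial ovoid of $Q(4,q)$ then becomes a set of pairwise skew lines. A \textit{spread} is a set of $q^2+1$ pairwise skew lines of $\PG(3,q)$; it partitions the point set.

The reflection $\sigma(x,t)=(x,-t)$ preserves the form, and its fixed points on $\cK$ are the points of $Q(4,q)$. We write $\K$ for the algebraic closure of $\F_q$, and $\cK(\K)$ for the set of vectors $(x,t)\in\K^6$ with $Q(x)=t^2$. Points of $\cK$ are always represented by vectors over $\F_q$.

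The next lemma is known: it combines the extension argument of Mesner and Bruen \cite{Mesner,Bruen71} with the pairing used in \cite{GSVM}. We include the short proof.

\begin{lemma}\label{completion}
Let $\cO$ be a maximal partial ovoid of $Q(4,q)$ with $0<\delta<\varepsilon_q$. Then $\delta=2k$ is even, and there are pairwise non-proportional vectors $n_1,\ldots,n_k\in\F_q^5$ with $Q(n_i)=1$ such that
\[\cS=\cO\cup\{(n_i,1),(n_i,-1)\colon i=1,\ldots,k\}\]
is a spread.
\end{lemma}

\begin{proof}
Consider any set of $q^2+1-d$ pairwise skew lines of $\PG(3,q)$, where $0<d<\varepsilon_q$, and call a point a \textit{hole} if it is on none of them. Each line lies in $q+1$ of the $(q+1)(q^2+1)$ planes, so some plane $\pi$ contains no line of the set. This plane has exactly $q+d$ holes. Every line $\ell$ of $\pi$ contains a hole. Otherwise, the $q+1$ members of the set meeting $\ell$ would span with $\ell$ as many distinct planes, all different from $\pi$. Since $d<\varepsilon_q$, the holes of $\pi$ contain a line, which can be added to the set.

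Repeating this step, we extend $\cO$ to a spread $\cS=\cO\cup\cH$ with $|\cH|=\delta$. By the maximality of $\cO$, no element of $\cH$ is in $Q(4,q)$. The set $\sigma(\cS)=\cO\cup\sigma(\cH)$ is also a spread, so $\cH$ and $\sigma(\cH)$ cover the same points. A line of $\sigma(\cH)$ has $q+1>\delta$ points, so it shares two points with some line of $\cH$ and is equal to it. Hence $\sigma(\cH)=\cH$, and $\cH$ splits into pairs $(n_i,\pm1)$ with $Q(n_i)=1$. If $n_j$ is proportional to $n_i$, then $n_j=\pm n_i$ and the two pairs coincide.
\end{proof}

A line of $\PG(3,q)$ meets either $1$ or $q+1$ lines of a spread $\cS$. In other words, every tangent hyperplane of $\cK$ meets $\cS$ in $1\bmod p$ points. If $R(X)=\prod_{m\in\cS}(m\cdot X)$ is the R\'edei polynomial of $\cS$, then
\[\frac1R\sum_{i} X_i^q\,\frac{\partial R}{\partial X_i}=\sum_{m\in\cS}(m\cdot X)^{q-1}.\]
The congruence forces this logarithmic derivative to vanish on $\cK$. More is true, since the part of each term which is a $p$-th power can be evaluated at a second, independent point. Splitting the exponent $q-1$ in this way is familiar from the $p$-rank computations of Blokhuis and Moorhouse \cite{BM}.

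\begin{theorem}\label{identity}
If $\cS$ is a spread of $\PG(3,q)$, then for all $X,Y\in\cK(\K)$
\begin{equation}\label{eq:identity}
\sum_{m\in\cS}(m\cdot X)^{p-1}(m\cdot Y)^{q-p}=0 .
\end{equation}
For $q=p$ the second factor is to be read as $1$.
\end{theorem}

\begin{proof}
For $m\in\cS$ put $\ell_m(u,v)=m\cdot(u\wedge v)$. This is a bilinear form in $u=(u_1,\ldots,u_4)$ and $v=(v_1,\ldots,v_4)$ with coefficients in $\F_q$. Define
\[G(u,v)=\sum_{m\in\cS}\ell_m(u,v)^{q-1}.\]
If $u,v\in\F_q^4$ are dependent, then $G(u,v)=0$. If they are independent, then $G(u,v)$ is, modulo $p$, the number of lines of $\cS$ skew to $u\wedge v$. This number is $q^2$ or $q^2-q$. Thus $G$ vanishes on $\F_q^8$. Its degree in each variable is less than $q$, so it is the zero polynomial.

Let $\ell_m^{(p)}$ be obtained from $\ell_m$ by raising the coefficients to the $p$-th power, and put
\[P(u,v;u',v')=\sum_{m\in\cS}\ell_m(u,v)^{p-1}\,\ell_m^{(p)}(u',v')^{q/p-1}.\]
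The substitution $u_i'=u_i^p$, $v_i'=v_i^p$ turns $P$ into $G$. Since $P$ has degree less than $p$ in each $u_i$ and each $v_i$, this substitution sends distinct monomials of $P$ to distinct monomials. Hence $P$ is the zero polynomial.

Finally, write $X=u\wedge v$ and $Y=y\wedge z$ with $u,v,y,z\in\K^4$. Evaluating $P$ at $u_i'=y_i^p$, $v_i'=z_i^p$ gives \eqref{eq:identity}.
\end{proof}

Over a prime field, this determines the $(p-1)$-th power sum of $\cO$ on the whole of $\PG(4,p)$.

\begin{corollary}\label{powersum}
Let $q=p$, let $\cO$ and $n_1,\ldots,n_k$ be as in Lemma \ref{completion}, and put $L_i(x)=\ip{n_i}{x}$. Then, as polynomials in $x$,
\begin{equation}\label{eq:powersum}
\sum_{b\in\cO}\ip{b}{x}^{p-1}=-2\sum_{i=1}^k Z_i,
\qquad\text{where}\quad
Z_i=\frac{L_i^{p+1}-Q^{(p+1)/2}}{L_i^2-Q}.
\end{equation}
\end{corollary}

\begin{proof}
Given $x\in\K^5$, choose $t\in\K$ with $t^2=Q(x)$ and apply \eqref{eq:identity} to $X=(x,t)$. Since $\binom{p-1}{j}\equiv(-1)^j \pmod p$, the pair $(n_i,\pm1)$ contributes
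\[(L_i-t)^{p-1}+(L_i+t)^{p-1}=2\sum_{j=0}^{(p-1)/2}L_i^{p-1-2j}Q^j=2Z_i .\qedhere\]
\end{proof}

\section{Examples of small deficiency}
\label{sec:examples}

Both constructions in this section are well known; for the first one see \cite{DWT,CDS}. They provide the existence part of Theorem \ref{main1} and the benchmark for Theorem \ref{main2}.

\begin{proposition}\label{ex1}
A subset of $\SL(2,q)$ which is sharply transitive on $\F_q^2\setminus\{0\}$ gives a maximal partial ovoid of $Q(4,q)$ of size $q^2-1$. Such a subset exists for $q\in\{3,5,7,11\}$.
\end{proposition}

\begin{proof}
Represent $Q(4,q)$ by the equation $\det A=z^2$, where $A$ is a $2\times 2$ matrix. For $A,B\in\SL(2,q)$, the points $(A,1)$ and $(B,1)$ are orthogonal if and only if $\det(A-B)=0$. Hence a sharply transitive subset gives a partial ovoid of size $q^2-1$ disjoint from the hyperplane $z=0$.

This partial ovoid misses exactly $2(q+1)$ lines, and these must be the lines of the hyperbolic quadric in $z=0$. A point which could be added would lie on $q+1$ missed lines, but no point is on more than two of them. So the partial ovoid is maximal.

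For $q=3,5,7,11$, the group $\SL(2,q)$ has a subgroup of order $q^2-1$, namely $Q_8$, $\SL(2,3)$, the binary octahedral group and $\SL(2,5)$, respectively. A non-identity element of $\SL(2,q)$ fixing a non-zero vector has order $p$, so these subgroups are sharply transitive.
\end{proof}

\begin{proposition}\label{ex2}
For every odd $q$, the quadric $Q(4,q)$ has a maximal partial ovoid of deficiency $q-1$.
\end{proposition}

\begin{proof}
Let $E$ be an elliptic hyperplane section of $Q(4,q)$, which is an ovoid. For every point $P\in Q(4,q)\setminus E$, the set $P^\perp\cap E$ is a conic with $q+1$ points. Fix such a point $P$ and its conic $C$. The line $C^\perp$ is non-degenerate, so it meets $Q(4,q)$ in $P$ and in one further point $P'$, not orthogonal to $P$. Moreover, $P'\notin E$ and $P'^\perp\cap E=C$. Thus $(E\setminus C)\cup\{P,P'\}$ is a partial ovoid of size $q^2-q+2$.

The points of $C$ are collinear with $P$, so they cannot be added. If a point $T\notin E$ could be added, then $T^\perp\cap E=C$, and hence $T\in\{P,P'\}$.
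\end{proof}

\section{A lower bound on the deficiency}
\label{sec:bound}

We begin with the case $h>1$. De Beule and G\'acs \cite{DBG} excluded $\delta=2$ by using the special shape of power sums in characteristic $p$. Here we apply the reflection $\sigma$ to only one of the two arguments of \eqref{eq:identity}, so that the points of $Q(4,q)$ cancel.

\begin{theorem}\label{nonprime}
Let $h>1$. If at most $q/p$ lines of a spread $\cS$ lie outside $Q(4,q)$, then $\cS$ is contained in $Q(4,q)$.
\end{theorem}

\begin{proof}
Put $\cH=\cS\setminus Q(4,q)$. Subtract from \eqref{eq:identity} the same identity with $\sigma(X)$ in place of $X$. For all $X,Y\in\cK(\K)$ we obtain
\begin{equation}\label{eq:difference}
\sum_{m\in\cH}\Big((m\cdot X)^{p-1}-(\sigma(m)\cdot X)^{p-1}\Big)(m\cdot Y)^{q-p}=0 .
\end{equation}

We claim that the functions $Y\mapsto(m\cdot Y)^{q-p}$, $m\in\cH$, are linearly independent on $\cK(\K)$. Take a plane $\pi$ of $\PG(3,\K)$ containing no line of $\cH$. These lines meet $\pi$ in distinct points. Choose a further point $P\in\pi$, not collinear with any two of them. Each $m\in\cH$ meets exactly one line of the pencil through $P$ in $\pi$, and distinct elements of $\cH$ meet distinct lines. Hence, for a suitable affine parameter $y$ on the pencil,
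\[m\cdot Y=\gamma_m(y-a_m),\]
where $\gamma_m\neq 0$ and the $a_m$ are distinct. Now
\[(y-a_m)^{q-p}=(y^p-a_m^p)^{q/p-1}=\sum_{j=0}^{q/p-1}(a_m^p)^{q/p-1-j}\,y^{pj}.\]
Since $|\cH|\leq q/p$, the claim follows from the Vandermonde determinant.

By \eqref{eq:difference}, each $m\in\cH$ satisfies $(m\cdot X)^{p-1}=(\sigma(m)\cdot X)^{p-1}$ for all $X\in\cK(\K)$. Thus $m$ and $\sigma(m)$ meet the same lines of $\PG(3,q)$, and so they are the same line. This forces $m\in Q(4,q)$, and therefore $\cH$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (2)]
Suppose that $0<\delta<\varepsilon_q$. The spread of Lemma \ref{completion} has exactly $\delta$ lines outside $Q(4,q)$, and $\delta\leq q/p$ by \eqref{trace}. This contradicts Theorem \ref{nonprime}. The last assertion follows from Result \ref{blocking}.
\end{proof}

\medskip

From now on $q=p$, and we differentiate \eqref{eq:powersum}. The argument is an analogue, modulo $p$, of the lower bound of Delsarte, Goethals and Seidel \cite{DGS} on the size of a spherical design.

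For $a\in\F_p^5$ let $\partial_a$ be the derivative in the direction $a$, so that
\[\partial_a\ip{b}{x}=\ip{a}{b},\qquad \partial_aQ=2\ip{a}{x}.\]
The assignment $\ip{a}{x}\mapsto\partial_a$ extends to a ring homomorphism $\varphi\mapsto\varphi(\partial)$ from $\F_p[x_0,\ldots,x_4]$ to the differential operators with constant coefficients. If $\varphi$ is a form of degree $d\leq p-1$, then
\begin{equation}\label{eq:apolar}
\varphi(\partial)\ip{b}{x}^{p-1}=\frac{(p-1)!}{(p-1-d)!}\,\varphi(b)\,\ip{b}{x}^{p-1-d}.
\end{equation}

Two computations are needed. The point of the first is that its outcome does not depend on $i$.

\begin{lemma}\label{second}
With the notation of Corollary \ref{powersum}, $\partial_{n_i}^2Z_i=Q^{(p-3)/2}$.
\end{lemma}

\begin{proof}
Write $D=\partial_{n_i}$ and $L=L_i$. Then $DL=1$ and $DQ=2L$, so $D(L^2-Q)=0$. Since $L^p$ has derivative zero, $D^2L^{p+1}=0$. Moreover, $DQ^{(p+1)/2}=LQ^{(p-1)/2}$, and hence
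\[D^2Q^{(p+1)/2}=Q^{(p-1)/2}-L^2Q^{(p-3)/2}=-(L^2-Q)\,Q^{(p-3)/2}.\]
The assertion follows from the definition of $Z_i$.
\end{proof}

\begin{lemma}\label{nonzero}
Let $0\leq d\leq r<p$, and let $\psi$ be a form of degree $d$ not divisible by $Q$. Then $\psi(\partial)Q^r\neq0$.
\end{lemma}

\begin{proof}
For any polynomial $g$ and any $j\geq1$,
\[\partial_a(Q^jg)\equiv 2j\ip{a}{x}Q^{j-1}g\pmod{Q^j}.\]
Applying this $d$ times to each monomial of $\psi$, we get
\[\psi(\partial)Q^r\equiv 2^d\,\frac{r!}{(r-d)!}\,\psi\,Q^{r-d}\pmod{Q^{r-d+1}}.\]
The constant is not divisible by $p$, and $Q\nmid\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (1)]
Suppose that $0<\delta\leq\frac{p+1}{2}-\sqrt[3]{3p^2}$. By Result \ref{blocking} we have $\delta<\varepsilon_p$, so Lemma \ref{completion} and Corollary \ref{powersum} apply, with $\delta=2k$.

Put $e=\lceil\sqrt[3]{3p^2}\,\rceil-1$. The space of forms of degree $e$, taken modulo the multiples of $Q$, has dimension
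\[\binom{e+4}{4}-\binom{e+2}{4}=\frac{(e+1)(e+2)(2e+3)}{6}>\frac{(e+1)^3}{3}\geq p^2>|\cO| .\]
Hence there is a form $\Phi$ of degree $e$ which vanishes on $\cO$ and is not divisible by $Q$. By \eqref{eq:apolar}, the operator $\Phi(\partial)$ annihilates the left-hand side of \eqref{eq:powersum}. Apply $\Phi(\partial)\,\partial_{n_1}^2\cdots\partial_{n_k}^2$ to both sides. By Lemma \ref{second}, we obtain
\begin{equation}\label{eq:killed}
(\Phi N)(\partial)\,Q^{(p-3)/2}=0,\qquad\text{where}\quad N=\sum_{i=1}^k\prod_{j\neq i}L_j^2 .
\end{equation}

We show that $Q\nmid N$. The equations $Q=L_1=0$ define a non-singular quadric surface, which is absolutely irreducible and spans the hyperplane $L_1=0$. On this surface $N$ equals $\prod_{j\neq1}L_j^2$. No factor vanishes identically there, because $L_j$ is not proportional to $L_1$ for $j\neq 1$. So $Q\nmid N$, and since $Q$ is irreducible, $Q\nmid\Phi N$.

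On the other hand,
\[\deg(\Phi N)=e+\delta-2\leq\frac{p-3}{2}.\]
Thus \eqref{eq:killed} contradicts Lemma \ref{nonzero}.
\end{proof}

Ball, Govaerts and Storme \cite{BGS} proved that every ovoid of $Q(4,p)$, $p$ prime, is an elliptic quadric. Together with Proposition \ref{ex2}, this gives the following stability version of their theorem.

\begin{corollary}
Let $p$ be an odd prime. Every partial ovoid of $Q(4,p)$ with at least
\[p^2-\frac{p-1}{2}+\sqrt[3]{3p^2}\]
points is contained in an elliptic quadric. This is false for partial ovoids with $p^2-p+2$ points.
\end{corollary}

\medskip

It remains to treat $\delta=2$ for all primes $p\geq 13$, including those for which Theorem \ref{main2} is too weak. We count intersections with elliptic hyperplanes, as in \cite{BGS}. A congruence of the form \eqref{eq:congruence} below was found by De Beule \cite{DB}. The additional observation is that the average intersection size is the same on each of the classes of hyperplanes where that congruence is constant.

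\begin{proposition}\label{inequality}
Suppose that $Q(4,p)$, $p$ an odd prime, has a maximal partial ovoid $\cO$ of size $p^2-1$. Fix a non-square $\eta\in\F_p$. For $\lambda\in\F_p$ let $r_\lambda\in\{0,\ldots,p-1\}$ be the integer representing
\[c_\lambda=2\,\frac{\lambda^2+\eta}{\lambda^2-\eta}.\]
Then
\begin{equation}\label{eq:inequality}
\sum_{\lambda\in\F_p}r_\lambda(p-r_\lambda)\leq 2(p-1)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $2<\varepsilon_p$, Lemma \ref{completion} applies with $k=1$. By Witt's theorem we may assume that $n=n_1=(1,0,0,0,0)$. Put
\[E_\lambda=\{x\in\F_p^5\colon Q(x)=\eta,\ \ip{n}{x}=\lambda\},\qquad E=\bigcup_{\lambda\in\F_p} E_\lambda .\]
The set $E_\lambda$ is given by $x_0=\lambda$ and $x_1x_2+x_3x_4=\eta-\lambda^2\neq0$, so $|E_\lambda|=p(p^2-1)$. For $x\in E$ let $\nu(x)$ be the number of points of $\cO$ orthogonal to $x$, and put $y(x)=\nu(x)-(p-1)$.

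Evaluate \eqref{eq:powersum} at $x\in E_\lambda$. The left-hand side is $p^2-1-\nu(x)$ modulo $p$. Since $\lambda^{p+1}=\lambda^2$ and $\eta^{(p+1)/2}=-\eta$, the right-hand side is $-c_\lambda$. Therefore
\begin{equation}\label{eq:congruence}
y(x)\equiv r_\lambda\pmod p\qquad\text{for all }x\in E_\lambda .
\end{equation}

Next we compute two moments. The orthogonal complement of any hyperbolic two-dimensional subspace of $\F_p^5$ is isometric to the space with form $z_0^2+z_1z_2$. Hence it contains exactly $p(p-1)$ vectors $z$ with $Q(z)=\eta$.

Let $b\in\cO$. As $b$ and $(n,1)$ are skew lines, we can scale $b$ so that $\ip{b}{n}=1$. Then $b$ and $n$ span a hyperbolic subspace. The vectors of $E_\lambda$ orthogonal to $b$ are precisely the vectors $\lambda b+z$, where $z$ is orthogonal to $b$ and $n$ and $Q(z)=\eta$. It follows that $\sum_{x\in E_\lambda}\nu(x)=(p^2-1)p(p-1)$, that is,
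\begin{equation}\label{eq:mean}
\sum_{x\in E_\lambda}y(x)=0\qquad\text{for every }\lambda .
\end{equation}
Two distinct points of $\cO$ also span a hyperbolic subspace, so
\[\sum_{x\in E}\nu(x)(\nu(x)-1)=(p^2-1)(p^2-2)\,p(p-1).\]
Using \eqref{eq:mean} and $|E|=p^2(p^2-1)$, we obtain
\begin{equation}\label{eq:variance}
\sum_{x\in E}y(x)^2=p(p^2-1)\Big((p^2-2)(p-1)+p(p-1)-p(p-1)^2\Big)=2p(p^2-1)(p-1)^2 .
\end{equation}

By \eqref{eq:congruence}, we have $(y(x)-r_\lambda)(y(x)-r_\lambda+p)\geq0$ for every $x\in E_\lambda$. Summing over $E_\lambda$ and applying \eqref{eq:mean} gives
\[\sum_{x\in E_\lambda}y(x)^2\geq p(p^2-1)\,r_\lambda(p-r_\lambda).\]
Summing over $\lambda$ and comparing with \eqref{eq:variance} yields \eqref{eq:inequality}.
\end{proof}

For $p=3,5,7,11$, the left-hand side of \eqref{eq:inequality} is $2,22,58,178$, while the right-hand side is $8,32,72,200$. We conclude by showing that the inequality fails for every larger prime.

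\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{ex1}, it is enough to exclude $\delta=2$ for $q\notin\{3,5,7,11\}$. For $h>1$ this is the theorem of De Beule and G\'acs, and it also follows from Theorem \ref{main2} (2). So let $q=p\geq13$.

We have
\[c_\lambda=2+\frac{4\eta}{\lambda^2-\eta},\qquad c_0=-2,\qquad c_{\eta/\lambda}=-c_\lambda\quad(\lambda\neq0).\]
Thus $c_\lambda$ determines $\lambda^2$, and $c_\lambda\neq2$. The non-zero values of $\lambda$ therefore give $(p-1)/2$ distinct values of $c_\lambda$, each of them twice. These values avoid $\pm2$ and form a set closed under negation. Hence they include $s=\lfloor(p-1)/4\rfloor$ pairs $\pm j$, for distinct integers $j$ with $1\leq j\leq(p-1)/2$ and $j\neq2$.

Each such pair contributes $4j(p-j)$ to the sum in \eqref{eq:inequality}, and $\lambda=0$ contributes $2(p-2)$. As $j(p-j)$ is increasing in this range, the sum is at least
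\begin{equation}\label{eq:last}
2(p-2)+4\Big(\sum_{j=1}^{s+1}j(p-j)-2(p-2)\Big)=\frac23(s+1)(s+2)(3p-2s-3)-6(p-2).
\end{equation}
For $p=13$ this equals $334$, which exceeds $2\cdot12^2=288$. For $p\geq17$, the bounds $(p-3)/4\leq s\leq(p-1)/4$ show that \eqref{eq:last} is greater than
\[(p-1)\Big(\frac{5(p+1)(p+5)}{48}-6\Big).\]
This exceeds $2(p-1)^2$, because $5p^2-66p-167>0$ for $p\geq 17$. In both cases Proposition \ref{inequality} is contradicted.
\end{proof}

\end{document}
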